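\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Polynomial reflexivity and duality]{Polynomially reflexive spaces with polynomially reflexive duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46G25, 46B10, 46B28, 46B45}
\keywords{polynomial reflexivity, weak sequential continuity, symmetric basis, Tsirelson space, compact operators}

\begin{abstract}
We construct a Banach space $X$ with a symmetric basis such that the spaces of $d$-homogeneous polynomials on $X$ and on $X^*$ are reflexive for every $d$. All multilinear forms on $X$ and on $X^*$ are weakly sequentially continuous, which settles the reflexive case of a question of Dimant and Zalduendo. More generally, the degrees up to which the spaces of polynomials on a space and on its dual are reflexive can be prescribed independently. When both degrees are finite, the space can be taken uniformly convex. We also obtain a continuum of uniformly convex spaces with symmetric bases such that every operator between two different members is compact.
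\end{abstract}

\maketitle

\section*{Introduction}

This article is concerned with the behaviour of polynomial reflexivity under duality. A Banach space $X$ is called polynomially reflexive if the space $\mathcal P(^dX)$ of continuous $d$-homogeneous polynomials on $X$ is reflexive for every $d$. For a reflexive space with a basis, this means that all polynomials on $X$ are weakly sequentially continuous. The first infinite dimensional example, Tsirelson's original space $T^*$, was found by Alencar, Aron and Dineen \cite{AAD}. The class was later studied by Farmer \cite{Fa}, who related it to the geometry of spreading models (see also \cite{Al}, \cite{GJ} and \cite{Di}).

In the familiar reflexive spaces, good behaviour of the polynomials on $X$ goes together with bad behaviour on $X^*$. For instance, $\mathcal P(^d\ell_p)$ is reflexive exactly when $d<p$, so $\mathcal P(^2\ell_p)$ and $\mathcal P(^2\ell_p^*)$ are never both reflexive. On the dual of $T^*$, the polynomial $\sum_i x(i)^2$ is continuous and not weakly sequentially continuous.

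Spaces with the Dunford--Pettis property behave differently: all multilinear forms on $c_0$ and on $\ell_1$ are weakly sequentially continuous. Castillo, Garc\'{\i}a and Gonzalo \cite{CGG} answered a question of Dimant and Zalduendo \cite{DZ} by finding spaces $X$ without the Dunford--Pettis property such that all multilinear forms on $X$ and on $X^*$ are weakly sequentially continuous (see also \cite{CGG2}). Their examples are preduals of Lorentz sequence spaces, and are not reflexive. This leaves the reflexive case: can an infinite dimensional space and its dual both be polynomially reflexive? To our knowledge, it was not even known whether $\mathcal P(^2X)$ and $\mathcal P(^2X^*)$ can both be reflexive.

\smallskip
Our aim is to give a positive answer. In Theorem~\ref{main} we obtain a reflexive space $X$ with a symmetric basis such that all multilinear forms on $X$ and on $X^*$ are weakly sequentially continuous. All its projective and all its injective tensor powers are reflexive. In Theorem~\ref{degrees} we show that there is no relation at all between the degrees up to which $\mathcal P(^dX)$ and $\mathcal P(^dX^*)$ are reflexive. Every pair of degrees occurs, and every finite pair occurs for a uniformly convex space.

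We also consider pairs of spaces between which all operators, in both directions, are compact. Certain Bourgain--Delbaen spaces form such a pair with $\ell_2$ (see \cite{AH}, \cite{Pu}), and Argyros and Haydon \cite{AH} constructed a continuum of $\mathcal L_\infty$-spaces any two of which form such a pair. Reflexive pairs can be found among the subspaces of the recent scalar-plus-compact space of Wang and Zhu \cite{WZ}, but these contain no unconditional basic sequence. Corollary~\ref{pitt} gives a continuum of examples, one of them being $\ell_2$, that are uniformly convex and have symmetric bases.

All these results come from Theorem~\ref{symmetric}. Given a growth function $\lambda$, it produces a reflexive space in which sums of $N$ block vectors are essentially bounded by $\lambda(N)$, while in the dual they are essentially bounded by $N/\lambda(N)$. We then let $\lambda$ oscillate, as the fundamental functions of the Lorentz spaces in \cite{CGG} do. The difficulty is to impose this growth on all block sequences, and not just on the basis. Our norm is defined implicitly, as in \cite{FJ}, and uses two ideas of Odell and Schlumprecht \cite{OS}. One is saturation under constraints, further developed in \cite{ABM} and \cite{KM}. The other is to measure a sequence of seminorms in a reflexive space and to study its limits along block sequences, as is also done in \cite{WZ}. Here that space is $T^*$. The main new ingredient is a procedure for splitting vectors, given in Lemmas~\ref{split} and~\ref{separate}.

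\smallskip
We now fix some notation. Scalars may be real or complex. For a scalar sequence $x$ and $A\subseteq\N$, we write $Ax$ for the sequence that agrees with $x$ on $A$ and vanishes on $A^c=\N\setminus A$. A lattice seminorm is a seminorm $q$ on $c_{00}$ such that $q(x)\le q(y)$ whenever $|x|\le|y|$. By a sequence space we mean the completion of $c_{00}$ under a lattice norm; the unit vectors $e_i$ form a $1$-unconditional basis of it. The space is symmetric if its norm is invariant under permutations. A block sequence is a sequence of vectors, possibly zero, supported in successive finite intervals. Subsequences will not be relabelled.

Two forms of the Hahn--Banach theorem will be used.
\begin{itemize}
\item[(H1)] If a finitely supported functional $f$ satisfies $|f(x)|\le q(x)+q'(x)$ for two lattice seminorms, then $f=g+g'$, where $|g(x)|\le q(x)$, $|g'(x)|\le q'(x)$, and $g,g'$ are supported in $\supp f$.
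\item[(H2)] Let $Z$ be a sequence space, and let $q_k$ be seminorms with $(q_k(x))_k\in Z$ for all $x\in c_{00}$. If a linear functional satisfies $|f(x)|\le\|(q_k(x))_k\|_Z$, then $|f(x)|\le\sum_k b_kq_k(x)$ for some nonnegative $b$ in the unit ball of $Z^*$.
\end{itemize}
For (H2), extend $f$ from the diagonal to the space of families $(x_k)$ with $(q_k(x_k))_k\in Z$, and let $b_k$ be the norm, with respect to $q_k$, of the $k$-th component of the extension.

\section{Growth of block sequences and multilinear forms}

A \emph{growth function} is a function $\lambda:\N\to[1,\infty)$ with $\lambda(1)=1$ such that both $\lambda$ and
\[
\lambda^*(N)=N/\lambda(N)
\]
are nondecreasing and unbounded. A block sequence $(y_n)$ in a sequence space $E$ is \emph{$\lambda$-bounded} if there is $C>0$ such that, for every $N$,
\[
\Big\|\sum_{n\in F}y_n\Big\|\le C\lambda(N)
\]
whenever $|F|=N$ and $\min F$ is large enough (depending on $N$). Norm null block sequences are $\lambda$-bounded. So is any block sequence $(w_n)$ with $|w_n|\le|y_n|+|y_n'|$, where $(y_n)$ and $(y'_n)$ are $\lambda$-bounded.

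We consider two ways of saying that $E$ has many $\lambda$-bounded sequences. In both of them, $(x_n)$ is an arbitrary bounded block sequence.
\begin{itemize}
\item[$(U_\lambda)$] Given $\varepsilon>0$, after passing to a subsequence there is a $\lambda$-bounded sequence $(y_n)$ with $\supp y_n\subseteq\supp x_n$ and $\|x_n-y_n\|\le\varepsilon$.
\item[$(M_\lambda)$] Given $\eta>0$ and positive measures $\nu_n$ on $\N$ of mass at most $1$, after passing to a subsequence there are sets $B_n$ such that $\nu_n(B_n^c)\le\eta$ and $(B_nx_n)$ is $\lambda$-bounded.
\end{itemize}

The following observation will be used twice. Let $\nu_n$ and $\eta$ be as above, and let $B_n^1\subseteq B_n^2\subseteq\cdots$ be subsets of $\N$. After passing to a subsequence, there are an integer $r$ and integers $j_n\to\infty$ such that
\begin{equation}\label{tight}
\nu_n(B_n^{j_n}\setminus B_n^r)\le\eta\quad\text{for all }n.
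\end{equation}
Indeed, we may assume that $c_j=\lim_n\nu_n(B_n^j)$ exists for every $j$. We choose $r$ with $\sup_jc_j-c_r<\eta$, and let $j_n$ tend to infinity slowly enough.

\begin{lemma}\label{UM}
Property $(U_\lambda)$ implies property $(M_\lambda)$.
\end{lemma}
\begin{proof}
By a diagonal argument, we may assume that for every $j$ there is a $\lambda$-bounded sequence $(y_n^j)_n$ with $\|x_n-y_n^j\|\le1/j$ for all $n$ (put $y_n^j=x_n$ for $n<j$). Let
\[
B_n^j=\{i: |x_n(i)|\le2|y_n^l(i)|\text{ for some }l\le j\}.
\]
For each $j$, the sequence $(B_n^jx_n)_n$ is $\lambda$-bounded. Outside $B_n^j$ we have $|x_n|\le2|x_n-y_n^j|$, so $\|x_n-B_n^jx_n\|\le2/j$. Take $r$ and $j_n$ as in \eqref{tight}, and let $B_n$ be the complement of $B_n^{j_n}\setminus B_n^r$. Then
\[
|B_nx_n|\le|B_n^rx_n|+|x_n-B_n^{j_n}x_n|,
\]
and the last term tends to zero in norm.
\end{proof}

\begin{lemma}\label{replace}
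Let $E$ be a sequence space with $(M_\lambda)$.

$(i)$ Let $(x_n)$ be a bounded block sequence and $(f_n)$ a bounded sequence in $E^*$ with $|f_n(x_n)|\ge\delta>0$. After passing to a subsequence, there is a $\lambda$-bounded sequence $(y_n)$ with $|f_n(y_n)|\ge\delta/2$.

$(ii)$ The basis of $E$ is shrinking, so $E^*$ is a sequence space. If $E^*$ has $(M_{\lambda^*})$, then $E$ is reflexive.
\end{lemma}
\begin{proof}
Let $C=\sup_n\|f_n\|\,\|x_n\|$. By unconditionality, the measures given by $\nu_n(\{i\})=|f_n(e_i)x_n(i)|/C$ have mass at most $1$. Property $(M_\lambda)$ with $\eta=\delta/(2C)$ gives $(i)$, with $y_n=B_nx_n$.

If the basis were not shrinking, $(i)$ would apply with a constant sequence $f_n=f$. Multiplying the $y_n$ by unimodular scalars and adding $N$ of them, we would get $N\le C'\lambda(N)$ for all $N$. This is impossible because $\lambda^*$ is unbounded. If $E^*$ has $(M_{\lambda^*})$, its basis is also shrinking, and $E$ is reflexive by James' theorem \cite[Section 1.b]{LT1}.
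\end{proof}

The use of upper estimates to obtain weak sequential continuity goes back to Pe\l czy\'nski \cite{Pe}. The next proposition follows the same lines as the arguments in \cite{GJ}, \cite{DZ} and \cite{CGG}.

\begin{proposition}\label{multi}
Let $E_1,\dots,E_d$ be sequence spaces such that $E_j$ has $(M_{\lambda_j})$. If
\[
\liminf_{N\to\infty}\frac{\lambda_1(N)\cdots\lambda_d(N)}{N}=0,
\]
then every continuous $d$-linear form on $E_1\times\dots\times E_d$ is weakly sequentially continuous.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $\Phi$ be a continuous $d$-linear form. Since $\lambda_j\ge1$, the induction hypothesis applies to the forms obtained by fixing some of the variables. Hence it is enough to show that $\Phi(x_n^1,\dots,x_n^d)\to0$ when all the $d$ sequences are weakly null.

Suppose that this fails. After passing to a subsequence and making a small perturbation, the sequences are bounded block sequences on which $|\Phi|$ is bounded away from zero. We apply Lemma~\ref{replace}$(i)$ to each variable in turn. Thus we may assume that $(x_n^j)_n$ is $\lambda_j$-bounded and that $|\Phi(x_n^1,\dots,x_n^d)|\ge\delta>0$. Multiplying $x_n^1$ by a unimodular scalar, we make these values of $\Phi$ positive.

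Let $\omega_n^j$, $j<d$, be independent symmetric random signs, and put $\omega_n^d=\omega_n^1\cdots\omega_n^{d-1}$. If $|F|=N$ and $\min F$ is large, then
\begin{align*}
\delta N\le\sum_{n\in F}\Phi(x_n^1,\dots,x_n^d)
&=\mathbb E\,\Phi\Big(\sum_{n\in F}\omega_n^1x_n^1,\dots,\sum_{n\in F}\omega_n^dx_n^d\Big)\\
&\le C\lambda_1(N)\cdots\lambda_d(N),
\end{align*}
with $C$ independent of $N$. This contradicts the hypothesis.
\end{proof}

We end this section with a well known criterion (see \cite{Ho}, \cite{Al}, \cite{AAD}), whose short proof we recall.

\begin{lemma}\label{criterion}
Let $E$ be a reflexive sequence space. If all continuous $d$-linear forms on $E$ are weakly sequentially continuous, then the space $\mathcal L(^dE)$ of these forms is reflexive, and so is $\mathcal P(^dE)$. If $\mathcal P(^dE)$ is reflexive, then the polynomials depending on finitely many coordinates are dense in it; in particular, all its elements are weakly sequentially continuous.
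\end{lemma}
\begin{proof}
The unit ball $B_E$ is compact and metrizable in the weak topology. Under the first hypothesis, $\mathcal L(^dE)$ is a closed subspace of $C(B_E^d)$. By separability, a bounded sequence of forms has a subsequence that converges pointwise to a form, and hence weakly by dominated convergence. So $\mathcal L(^dE)$ is reflexive, and $\mathcal P(^dE)$ is isomorphic to a subspace of it.

Now let $P\in\mathcal P(^dE)$. The polynomials $x\mapsto P([1,k]x)$ form a bounded sequence converging pointwise to $P$. If $\mathcal P(^dE)$ is reflexive they converge weakly, and Mazur's theorem applies.
\end{proof}

\section{A Tsirelson-type space}

Throughout this section and the next, $\lambda$ is a fixed growth function and $\theta(m)=\lambda(m)/m=1/\lambda^*(m)$. Our aim is to construct a sequence space with $(U_\lambda)$ whose dual has $(U_{\lambda^*})$.

Since $\lambda$ tends to infinity and $\theta$ decreases to zero, we can choose successively integers $m_0<t_2<m_1<t_3<m_2<\cdots$ such that $\theta(m_0)\le1/4$ and, for $j\ge2$,
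\[
\lambda(t_j)\ge12\lambda(m_{j-2})^2,\qquad 2t_j\lambda(t_j)\theta(m_{j-1})\le1.
\]
These conditions imply that $\lambda(m_k)\ge2\lambda(m_{k-1})$ and $\theta(m_k)\le\theta(m_{k-1})/2$. In particular, $\sum_{k\ge1}\theta(m_{k-1})\le1/2$. For $j,h\ge2$ we write
\[
\delta_j=\frac3{\lambda(t_j)},\qquad \Delta_h=\sum_{j\ge h}\delta_j .
\]
Since $\lambda(t_{j+1})\ge2\lambda(t_j)$, we have $\Delta_h\le6/\lambda(t_h)$. Therefore
\begin{equation}\label{param}
2t_j\theta(m_{j-1})\le\frac1{\lambda(t_j)},\qquad
2\lambda(m_j)\Delta_{j+2}\le\frac1{\lambda(t_j)}.
\end{equation}
We also put $L_K=\sum_{k=1}^K\lambda(m_k)$ and
\[
\gamma_k(N)=\max_{m_{k-1}\le m\le m_k}\theta(m)\min(m,N),\qquad k\ge1.
\]
This number is bounded by each of $\lambda(m_k)$, $N\theta(m_{k-1})$ and $\lambda(N)$. We use the first bound when $m_k\le N$, the second when $m_{k-1}\ge N$, and the third for the one index that may remain. This gives
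\begin{equation}\label{gamma}
\sum_{k\ge1}\gamma_k(N)\le5\lambda(N).
\end{equation}

Tsirelson's space $T^*$ is a reflexive sequence space with normalized basis. It satisfies $\|w_1+\dots+w_r\|\le2\max_i\|w_i\|$ whenever the $w_i$ have successive supports contained in $[r,\infty)$ (see \cite{Ts}, \cite{FJ}). Let $Z$ be the sequence space with norm $\|a\|_Z=\|\sum_{k\ge1}a_ke_{m_k}\|_{T^*}$. It is reflexive, $\|a\|_\infty\le\|a\|_Z\le\|a\|_1$, and
\begin{equation}\label{Z}
\|w_1+\dots+w_r\|_Z\le2\max_i\|w_i\|_Z
\end{equation}
whenever the $w_i$ have successive supports contained in $[h,\infty)$ and $r\le m_h$.

We define seminorms $p_k$, $\alpha_I$ and $V_m^h$ on $c_{00}$, where $I$ is a finite or infinite interval of $\N$, by
\begin{align*}
\alpha_I(x)&=\big\|(p_l(Ix))_{l\in I}\big\|_Z,\\
V_m^h(x)&=\sup_{\mathcal I}\sum_{I\in\mathcal I}\alpha_I(x),\\
p_k(x)&=|x(k)|+\max_{m_{k-1}\le m\le m_k}\theta(m)V_m^{k+1}(x).
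\end{align*}
Here $\mathcal I$ runs over the families of at most $m$ pairwise disjoint intervals contained in $[h,\infty)$, and a family indexed by $I$ is extended by zero outside $I$. For vectors supported in $[1,M]$, we put $p_k=0$ if $k>M$, and the formulas then determine $p_M,p_{M-1},\dots,p_1$ in this order. The result does not depend on $M$. By induction, all these are lattice seminorms, and $p_k(x)$ depends only on the coordinates of $x$ in $[k,\infty)$. We write
\[
\tau_h(x)=\alpha_{[h,\infty)}(x)=\big\|(p_l(x))_{l\ge h}\big\|_Z,\qquad \|x\|=\tau_1(x).
\]
Since $|x(k)|\le p_k(x)\le\|x\|$, this is a lattice norm. We denote the corresponding sequence space by $Y_\lambda$.

Note that $\alpha_I$ uses only the seminorms $p_l$ with $l\in I$. This is the constraint that prevents the lower estimate given by a fixed $p_k$ from being iterated.

Let us collect some inequalities. Clearly $\alpha_I\le\alpha_J$ if $I\subseteq J$, and $\alpha_I(x)=0$ if $I$ misses $\supp x$. In particular, $p_k(e_i)\le\theta(m_{k-1})\|e_i\|$ for $k<i$. As $p_i(e_i)=1$, we get $1\le\|e_i\|\le2$. Next,
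\begin{equation}\label{lower}
V_m^h(x)\le\lambda^*(m)\|x\|\qquad\text{if }h\ge2\text{ and }m_0\le m\le m_{h-1},
\end{equation}
because $\theta(m)V_m^h(x)\le p_k(x)$ for a suitable $k<h$.

Suppose now that $\supp x\subseteq[h,\infty)$. An interval that meets $\supp x$ and is not contained in $[h,\infty)$ must contain $h$, and a disjoint family has at most one such member. Hence
\begin{equation}\label{cross}
V_m^1(x)\le\|x\|+V_m^h(x)\le\|x\|+m\tau_h(x).
\end{equation}
For such $x$ and every $K<h$, it follows that
\begin{equation}\label{low}
\sum_{k=1}^Kp_k(x)\le\tfrac12\|x\|+L_K\tau_h(x).
\end{equation}

\smallskip
We are going to show that $p_j$ and $\tau_{j+2}$ act on essentially disjoint parts of any vector. Let $x\in c_{00}$ and $j\ge2$. We say that $A\subseteq\N$ \emph{separates $x$ at $j$} if
\[
p_j(A^cx)\le\delta_j\qquad\text{and}\qquad\tau_{j+2}(Ax)\le\delta_j.
\]
The next lemma uses such sets to split a vector. The lemma after it shows that they always exist.

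\begin{lemma}\label{split}
Let $x\in c_{00}$ with $\|x\|\le1$, let $h\ge2$, and let $t$ be an integer with $m_0\le t\le m_{h-1}$. Suppose that for every $u\ge h$ there is a set $A_u$ that separates $x$ at $u$. Then there is $G\subseteq\N$ such that
\[
\tau_h(Gx)\le\frac2{\lambda(t)}+2\Delta_h
\quad\text{and}\quad
V_m^h(G^cx)\le2t-1+2m\Delta_h\ \text{ for all }m.
\]
\end{lemma}
\begin{proof}
Put $q_0=h-1$. Given $q_{i-1}$, let $q_i$ be the least integer $q>q_{i-1}$ with $\alpha_{(q_{i-1},q]}(x)>1/\lambda(t)$, if there is one. If $q_t$ were defined, we would have $V_t^h(x)>\lambda^*(t)$, contrary to \eqref{lower}. So the process stops at some $q_r$ with $r<t$. We call \emph{gaps} the nonempty intervals among
\[
(q_0,q_1),\ \dots,\ (q_{r-1},q_r),\ (q_r,\infty).
\]
There are at most $t$ gaps, and each gap $J$ satisfies $\alpha_J(x)\le1/\lambda(t)$. For the last gap we use that $x$ has finite support.

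For $i\in\N$, let $\kappa(i)$ be the least $u\ge h$ with $i\in A_u$, or $\infty$ if there is none. For $v\ge h$, put
\[
D_v=\{i:\kappa(i)\in\{v-1,v\}\},\qquad \varepsilon_v=p_v(D_v^cx).
\]
If $i\notin D_v$, then either $\kappa(i)>v$, so that $i\notin A_v$, or $i\in A_u$ for some $u$ with $h\le u\le v-2$. Hence $\varepsilon_v\le\delta_v+\sum_{u=h}^{v-2}p_v(A_ux)$, and
\begin{equation}\label{error}
\big\|(\varepsilon_v)_{v\ge h}\big\|_Z\le\Delta_h+\sum_{u\ge h}\tau_{u+2}(A_ux)\le2\Delta_h.
\end{equation}
We define
\[
G=\{i:\kappa(i)<\infty,\text{ and $i$ and $\kappa(i)$ lie in the same gap}\}.
\]

Let $v\ge h$, and let $i\in G\cap D_v$ with $i\ge v$. Then $\kappa(i)\le v\le i$, so $v$ lies in the same gap as $i$. Recall that $p_v$ depends only on the coordinates $i\ge v$. It follows that $p_v(Gx)\le p_v(Jx)+\varepsilon_v$ if $v$ lies in the gap $J$, and that $p_v(Gx)\le\varepsilon_v$ if $v$ lies in no gap. By \eqref{Z} and \eqref{error},
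\[
\tau_h(Gx)\le2\max_J\alpha_J(x)+2\Delta_h\le\frac2{\lambda(t)}+2\Delta_h.
\]

For the second inequality, consider the set
\[
Q=\{q_1,\dots,q_r\}\cup\{q_0+1,\dots,q_r+1\},
\]
which has at most $2t-1$ elements. Let $I\subseteq[h,\infty)$ be an interval that misses $Q$. Then $I\cup\{\min I-1\}$ is contained in one gap. If $v\in I$ and $i\in I\cap D_v$, both $i$ and $\kappa(i)$ lie in this gap, so $i\in G$. Thus $I\cap G^c\subseteq D_v^c$ for every $v\in I$, and \eqref{error} gives $\alpha_I(G^cx)\le2\Delta_h$. Finally, in a disjoint family at most $2t-1$ intervals meet $Q$, and each of them satisfies $\alpha_I(G^cx)\le\|x\|\le1$.
\end{proof}

\begin{lemma}\label{separate}
If $x\in c_{00}$ and $\|x\|\le1$, then for every $j\ge2$ some set separates $x$ at $j$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. If $j$ lies beyond the support of $x$, any set will do. Suppose that $x$ can be separated at every $u>j$. We apply Lemma~\ref{split} with $h=j+2$ and $t=t_j$, and put $A=G\cup[1,j+1]$. By \eqref{param},
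\[
\tau_{j+2}(Ax)=\tau_{j+2}(Gx)\le\frac2{\lambda(t_j)}+2\Delta_{j+2}\le\delta_j.
\]
The vector $A^cx$ is supported in $[j+2,\infty)$, and $|A^cx|\le|G^cx|$. So \eqref{cross} gives $V_m^{j+1}(A^cx)\le2t_j+2m\Delta_{j+2}$. Using \eqref{param} again,
\[
p_j(A^cx)\le2t_j\theta(m_{j-1})+2\lambda(m_j)\Delta_{j+2}\le\delta_j.\qedhere
\]
\end{proof}

\begin{proposition}\label{primal}
The space $Y_\lambda$ has $(U_\lambda)$.
\end{proposition}
\begin{proof}
Let $(x_n)$ be a block sequence in the unit ball, and let $\varepsilon>0$. We may assume that $a_k=\lim_np_k(x_n)$ exists for every $k$. The finite sections of $a=(a_k)$ lie in the unit ball of $Z$. As $Z$ is reflexive, $a\in Z$, and so $\rho_K=\|(a_k)_{k>K}\|_Z$ tends to zero.

Choosing alternately an integer and a term of the sequence, we pass to a subsequence and find $2\le h_1<h_2<\cdots$ such that
\[
\supp x_n\subseteq[h_n,h_{n+1}),\qquad\sum_{k<h_n}|p_k(x_n)-a_k|\le2^{-n}.
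\]
Hence, for every $K$,
\begin{equation}\label{middle}
\big\|(p_k(w))_{K<k<h_n}\big\|_Z\le\rho_K+2^{-n}\qquad\text{if }|w|\le|x_n|.
\end{equation}

We choose first $K$ and then $t\ge m_0$ so that
\[
2\rho_K+\frac{4(L_K+1)}{\lambda(t)}<\varepsilon.
\]
For large $n$ we have $K<h_n$ and $t\le m_{h_n-1}$. Then Lemmas~\ref{split} and~\ref{separate} provide a decomposition $x_n=z_n+y_n$ into disjointly supported vectors with
\[
\tau_{h_n}(z_n)\le\frac2{\lambda(t)}+2\Delta_{h_n},\qquad
V_m^{h_n}(y_n)\le2t-1+2m\Delta_{h_n}.
\]
To estimate $\|z_n\|$, we treat separately the indices $k\le K$, $K<k<h_n$ and $k\ge h_n$. By \eqref{low} and \eqref{middle},
\[
\|z_n\|\le\tfrac12\|z_n\|+(L_K+1)\tau_{h_n}(z_n)+\rho_K+2^{-n}.
\]
So $\|z_n\|\le\varepsilon$ for large $n$.

It remains to see that $(y_n)$ is $\lambda$-bounded. Fix $N$, and choose $M$ with $N\rho_M\le1$. Let $|F|=N$, $y=\sum_{n\in F}y_n$ and $h=h_{\min F}$. We take $\min F$ so large that
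\[
h>M,\qquad N\le m_h,\qquad 2m_M\Delta_h\le t.
\]
For $n\in F$, the sequence $(p_k(y_n))_{k>M}$ is the sum of a part supported in $(M,h_n)$ and a part of norm at most $1$ supported in $[h_n,h_{n+1})$. We apply \eqref{middle} to the first parts and \eqref{Z} to the second ones, and obtain
\[
\tau_{M+1}(y)\le\sum_{n\in F}(\rho_M+2^{-n})+2\le4.
\]
Now let $m\le m_M$. Applied to $y$, inequality \eqref{cross} gives $V_m^1(y)\le\|y\|+4m$. Applied to each $y_n$, it gives
\[
V_m^1(y)\le\sum_{n\in F}V_m^1(y_n)\le N(2t+2m\Delta_h)\le3tN.
\]
Together, these show that $V_m^1(y)\le\|y\|+4t\min(m,N)$. Therefore
\[
p_k(y)\le\theta(m_{k-1})\|y\|+4t\gamma_k(N)\qquad\text{for }k\le M.
\]
By \eqref{gamma},
\[
\|y\|\le\sum_{k=1}^Mp_k(y)+\tau_{M+1}(y)\le\tfrac12\|y\|+20t\lambda(N)+4.
\]
So $\|y\|\le48t\lambda(N)$, and $t$ does not depend on $N$.
\end{proof}

By Lemmas~\ref{UM} and~\ref{replace}, we now know that $Y_\lambda^*$ is a sequence space.

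\begin{proposition}\label{dual}
The space $Y_\lambda^*$ has $(U_{\lambda^*})$, and $Y_\lambda$ is reflexive.
\end{proposition}
\begin{proof}
It is enough to obtain the approximation in $(U_{\lambda^*})$ with $\varepsilon=3/4$ for block sequences $(f_n)$ in the unit ball. Indeed, this can then be applied repeatedly to the remainders.

By (H2), there are nonnegative $b^n$ in the unit ball of $Z^*$ such that $|f_n(x)|\le\sum_kb_k^np_k(x)$. We may assume that $(b^n)$ converges weakly to some $b\in Z^*$. Since $Z$ is reflexive, there is $K$ with $\|(b_k)_{k>K}\|_{Z^*}\le1/8$. As before, we pass to a subsequence and find $K<h_1<h_2<\cdots$ such that
\[
\supp f_n\subseteq I_n=[h_n,h_{n+1}),\qquad\sum_{k<h_n}|b_k^n-b_k|\le\tfrac18.
\]
If $x$ is supported in $I_n$, then $\tau_{h_n}(x)=\alpha_{I_n}(x)$, and \eqref{low} gives
\[
|f_n(x)|\le\sum_{k=1}^Kp_k(x)+\tfrac14\|x\|+\tau_{h_n}(x)
\le\tfrac34\|x\|+(L_K+1)\alpha_{I_n}(x).
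\]
The resulting bound holds for every $x\in c_{00}$, since $f_n(x)=f_n(I_nx)$. By (H1), there is $g_n$ supported in $\supp f_n$ such that
\[
\|f_n-g_n\|\le\tfrac34,\qquad|g_n(x)|\le(L_K+1)\alpha_{I_n}(x).
\]
Let $|F|=N\ge m_0$ and $h=h_{\min F}$. The intervals $I_n$ are disjoint. So if $\min F$ is large, \eqref{lower} gives
\[
\sum_{n\in F}|g_n(x)|\le(L_K+1)V_N^h(x)\le(L_K+1)\lambda^*(N)\|x\|.
\]
For $N<m_0$ the sum is at most $(L_K+1)m_0\|x\|$. Hence $(g_n)$ is $\lambda^*$-bounded. Reflexivity follows from Lemmas~\ref{UM} and~\ref{replace}.
\end{proof}

\section{Symmetric spaces with prescribed growth}

We say that $E$ is \emph{of class $\lambda$} if it is a reflexive symmetric sequence space, $E$ has $(M_\lambda)$ and $E^*$ has $(M_{\lambda^*})$. For example, $\ell_p$ is of class $N^{1/p}$ for $1<p<\infty$. The space $Y_\lambda$ has all the required properties except symmetry. We obtain symmetry by a diagonal construction, in the spirit of those of Davis and Altshuler (see \cite[Section 3.b]{LT1}).

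\begin{theorem}\label{symmetric}
For every growth function $\lambda$ there is a space of class $\lambda$.
\end{theorem}
\begin{proof}
Write $Y=Y_\lambda$, and let $\|x\|_{[m]}$ be the sum of the $m$ largest moduli of the coordinates of $x\in c_{00}$. We define
\[
s_k(x)=\max_{m_{k-1}\le m\le m_k}\theta(m)\|x\|_{[m]},\qquad s(x)=(s_k(x))_{k\ge1}.
\]
These are symmetric lattice norms, and
\begin{equation}\label{sk}
s_k(x)\le\min\big\{\theta(m_{k-1})\|x\|_1,\ \lambda(m_k)\|x\|_\infty\big\}.
\end{equation}
In particular $s(x)\in\ell_1\subseteq Y$. Let $S$ be the symmetric sequence space with norm $\|x\|_S=\|s(x)\|_Y$. Since $s_k(x)\le\|x\|_S$, we have
\begin{equation}\label{largest}
\|x\|_{[N]}\le\lambda^*(N)\|x\|_S\qquad\text{for }N\ge m_0.
\end{equation}
With an extra factor $m_0$, this holds for all $N$. From \eqref{gamma} and $\|e_k\|_Y\le2$ we also get
\begin{equation}\label{fund}
\|x\|_S\le10\lambda(N)\|x\|_\infty\qquad\text{if }|\supp x|\le N.
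\end{equation}

Let us first see that $S$ has $(M_\lambda)$. Take a block sequence $(x_n)$ in the unit ball, measures $\nu_n$ of mass at most $1$, and $\eta>0$. For each $n$, enumerate $\N$ so that the moduli of the coordinates of $x_n$ are nonincreasing. Let $B_n^j$ consist of the first $j$ integers in this enumeration. We choose $r$ and $j_n$ as in \eqref{tight}.

The sequence $(B_n^rx_n)$ is $\lambda$-bounded, by \eqref{fund} and the inequality $\lambda(rN)\le r\lambda(N)$. Put $w_n=x_n-B_n^{j_n}x_n$. By \eqref{largest}, $\|w_n\|_\infty\le1/\lambda(j_n)$ for large $n$. So $s_k(w_n)\to0$ for every $k$, by \eqref{sk}. Passing to a subsequence, we find restrictions $u_n$ of $s(w_n)$ to successive finite intervals such that $\|s(w_n)-u_n\|_Y\to0$.

For $k\ge2$, let $R_{n,k}=B_n^{t_{k+2}}\setminus B_n^{t_k}$. By \eqref{largest}, the part of $x_n$ on $B_n^{t_k}$ has $\ell_1$-norm at most $t_k$, and the part outside $B_n^{t_{k+2}}$ has supremum norm at most $1/\lambda(t_{k+2})$. So \eqref{sk} and \eqref{param} give
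\[
s_k(R_{n,k}^cx_n)\le t_k\theta(m_{k-1})+\frac{\lambda(m_k)}{\lambda(t_{k+2})}\le\delta_k.
\]
With $R_{n,1}=\emptyset$ and $\delta_1=1$, the bound $s_k(R_{n,k}^cx_n)\le\delta_k$ also holds for $k=1$.

For fixed $n$, each integer belongs to at most two of the sets $R_{n,k}$. Hence $\nu_n'(\{k\})=\nu_n(R_{n,k})/2$ defines a measure of mass at most $1$. The space $Y$ has $(M_\lambda)$. So, along a subsequence, there are sets $C_n$ such that $\nu_n'(C_n^c)\le\eta$ and $(C_nu_n)$ is $\lambda$-bounded in $Y$. Let
\[
H_n=\N\setminus\bigcup_{k\notin C_n}R_{n,k}.
\]
Then $\nu_n(H_n^c)\le2\eta$, and $s_k(H_nw_n)\le\min\{\delta_k,s_k(w_n)\}$ for $k\notin C_n$. Therefore
\[
s(H_nw_n)\le C_nu_n+\big(s(w_n)-u_n\big)+\big(\min\{\delta_k,s_k(w_n)\}\big)_k.
\]
The last two terms tend to zero in $Y$; for the last one we use dominated convergence in $\ell_1$. Since $s$ is subadditive, $(H_nw_n)$ is $\lambda$-bounded in $S$. Thus the sets $B_n=B_n^r\cup(H_n\setminus B_n^{j_n})$ satisfy $\nu_n(B_n^c)\le3\eta$, and $(B_nx_n)$ is $\lambda$-bounded. As $\eta$ was arbitrary, $S$ has $(M_\lambda)$.

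By Lemma~\ref{replace}, $S^*$ is a sequence space. Let us see that it has $(U_{\lambda^*})$. Take a block sequence $(f_n)$ in its unit ball and $\varepsilon>0$. By (H2), $|f_n(x)|\le\langle b^n,s(x)\rangle$ for some nonnegative $b^n$ in the unit ball of $Y^*$. We may assume that $(b^n)$ converges weakly to some $b$, and that $(b^n-b)$ is a norm null perturbation of a block sequence. By Proposition~\ref{dual}, after passing to a subsequence there are an integer $K$ and a $\lambda^*$-bounded sequence $(g_n)$ in $Y^*$ with
\[
\big\|b^n-[1,K]b-g_n\big\|_{Y^*}\le\varepsilon.
\]
Since $|b_k|\le2$, it follows from \eqref{sk} that
\[
|f_n(x)|\le2L_K\|x\|_\infty+\langle|g_n|,s(x)\rangle+\varepsilon\|x\|_S.
\]
By (H1), there is $f_n'$ supported in $\Omega_n=\supp f_n$ such that $\|f_n-f_n'\|\le\varepsilon$ and
\[
|f_n'(x)|\le2L_K\|\Omega_nx\|_\infty+\langle|g_n|,s(x)\rangle.
\]
The sets $\Omega_n$ are disjoint. So for $|F|=N$ we obtain
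\[
\sum_{n\in F}|f_n'(x)|\le2L_K\|x\|_{[N]}+\Big\|\sum_{n\in F}g_n\Big\|_{Y^*}\|x\|_S.
\]
By \eqref{largest}, $(f_n')$ is $\lambda^*$-bounded. Lemmas~\ref{UM} and~\ref{replace} now show that $S^*$ has $(M_{\lambda^*})$ and that $S$ is reflexive.
\end{proof}

Uniformly convex examples are obtained by interpolation with $\ell_2$.

\begin{proposition}\label{convex}
Let $0<\sigma<1$ and $\mu(N)=\lambda(N)^{1-\sigma}N^{\sigma/2}$. Then there is a uniformly convex space of class $\mu$.
\end{proposition}
\begin{proof}
Let $E$ be of class $\lambda$, and let $W=E^{1-\sigma}\ell_2^\sigma$ be the Calder\'on product, with norm
\[
\|x\|_W=\inf\big\{\|u\|_E^{1-\sigma}\|v\|_2^\sigma:|x|\le|u|^{1-\sigma}|v|^\sigma\big\}.
\]
It is a symmetric sequence space, and $W^*=(E^*)^{1-\sigma}\ell_2^\sigma$ isometrically (see \cite{Ca}, \cite{Lo}). By H\"older's inequality, $W$ and $W^*$ are $p$-convex with constant one, where $1/p=1-\sigma/2$. So $W$ is also $p/(p-1)$-concave with constant one. Such a lattice is uniformly convex \cite[Theorem 1.f.1]{LT2}.

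If $(x_n)$ is a bounded block sequence in $W$, then $|x_n|\le|u_n|^{1-\sigma}|v_n|^\sigma$, where $u_n$ and $v_n$ are supported in $\supp x_n$ and bounded in $E$ and $\ell_2$ respectively. Given $\nu_n$ and $\eta$, let $B_n$ be the sets that $(M_\lambda)$ provides for $(u_n)$. Since the supports are disjoint,
\[
\Big\|\sum_{n\in F}B_nx_n\Big\|_W\le\Big\|\sum_{n\in F}B_nu_n\Big\|_E^{1-\sigma}\Big\|\sum_{n\in F}v_n\Big\|_2^\sigma .
\]
Hence $W$ has $(M_\mu)$. As $\mu^*(N)=\lambda^*(N)^{1-\sigma}N^{\sigma/2}$, the same argument shows that $W^*$ has $(M_{\mu^*})$.
\end{proof}

\begin{example}\label{osc}
Let $a,b\ge0$ with $a+b<1$, and let $\Gamma\subseteq\N$ be infinite with infinite complement. Let $\varphi$ be the continuous function on $[0,\infty)$ with $\varphi(0)=0$ that has slope $1-b$ on the intervals $[k!,(k+1)!]$ with $k\in\Gamma$, and slope $a$ elsewhere. Then
\[
\lambda_{a,b,\Gamma}(N)=e^{\varphi(\log N)}
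\]
is a growth function, and $N^a\le\lambda_{a,b,\Gamma}(N)\le N^{1-b}$. For $N_k=\lfloor e^{(k+1)!}\rfloor$ we have
\begin{equation}\label{oscillation}
\lambda_{a,b,\Gamma}(N_k)=
\begin{cases}
N_k^{1-b+o(1)}&\text{if }k\in\Gamma,\\
N_k^{a+o(1)}&\text{if }k\notin\Gamma.
\end{cases}
\end{equation}
We denote by $X_{a,b,\Gamma}$ a space of class $\lambda_{a,b,\Gamma}$. When $a,b>0$, we can and do take it uniformly convex. Indeed, for $0<\sigma<2\min(a,b)$ we have
\[
\lambda_{a,b,\Gamma}(N)=\lambda_{a',b',\Gamma}(N)^{1-\sigma}N^{\sigma/2},\qquad
a'=\frac{a-\sigma/2}{1-\sigma},\quad b'=\frac{b-\sigma/2}{1-\sigma},
\]
so Proposition~\ref{convex} applies.
\end{example}

\section{Polynomials, operators and algebras of holomorphic functions}

We can now answer the question stated in the Introduction.

\begin{theorem}\label{main}
There is an infinite dimensional reflexive Banach space $X$ with a $1$-symmetric basis such that all continuous multilinear forms on $X$ and on $X^*$ are weakly sequentially continuous. Both $X$ and $X^*$ are polynomially reflexive. Moreover, the $d$-fold projective and injective tensor powers of $X$ are reflexive for every $d$.
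\end{theorem}
\begin{proof}
Let $X=X_{0,0,\Gamma}$ and $\lambda=\lambda_{0,0,\Gamma}$, with $\Gamma$ the set of even integers. Fix $d$. By \eqref{oscillation}, $\lambda(N_k)^d/N_k\to0$ along the odd integers, and $\lambda^*(N_k)^d/N_k\to0$ along the even ones. So Proposition~\ref{multi} applies both to $X$ and to $X^*$. By Lemma~\ref{criterion}, the spaces $\mathcal L(^dX)$, $\mathcal L(^dX^*)$, $\mathcal P(^dX)$ and $\mathcal P(^dX^*)$ are reflexive. Finally, $\mathcal L(^dX)$ is the dual of the projective tensor power of $X$, and $\mathcal L(^dX^*)$ contains the injective one isometrically.
\end{proof}

Other choices of $a$ and $b$ give every intermediate behaviour.

\begin{theorem}\label{degrees}
Let $r,r'\in\{1,2,\dots,\infty\}$. There is a reflexive space $X$ with a $1$-symmetric basis such that $\mathcal P(^dX)$ is reflexive if and only if $d\le r$, and $\mathcal P(^dX^*)$ is reflexive if and only if $d\le r'$. If $r$ and $r'$ are finite, $X$ can be taken uniformly convex.
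\end{theorem}
\begin{proof}
For $r=r'=1$ we take $\ell_2$. In all other cases $\frac1{r+1}+\frac1{r'+1}<1$. We choose $a\in(\frac1{r+1},\frac1r)$ if $r$ is finite and $a=0$ otherwise, and we choose $b$ in the same way from $r'$. This can be done with $a+b<1$. Let $X=X_{a,b,\Gamma}$ and $\lambda=\lambda_{a,b,\Gamma}$, with $\Gamma$ as before.

If $d\le r$, then $da<1$. So $\mathcal P(^dX)$ is reflexive, by \eqref{oscillation}, Proposition~\ref{multi} and Lemma~\ref{criterion}.

Now let $d>r$, so that $da>1$. We apply $(M_{\lambda^*})$ to the unit vectors $e_n$ of $X^*$, with $\nu_n$ the point mass at $n$ and $\eta=1/2$. This shows that a subsequence of them is $\lambda^*$-bounded. By symmetry, $\|\sum_{n\in F}e_n\|_{X^*}\le C\lambda^*(|F|)$ for every finite set $F$. Hence the $N$-th largest modulus of a coordinate of $x\in X$ is at most $C\|x\|/\lambda(N)\le CN^{-a}\|x\|$. So $P(x)=\sum_ix(i)^d$ is a continuous polynomial on $X$. The unit vectors are weakly null in $X$, and $P(e_n)=1$. By Lemma~\ref{criterion}, $\mathcal P(^dX)$ is not reflexive.

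The same arguments apply to $X^*$, with $\lambda^*$ and $b$ in place of $\lambda$ and $a$.
\end{proof}

\begin{remark}
Uniform convexity is impossible in Theorem~\ref{degrees} when $r$ or $r'$ is infinite. Indeed, a superreflexive symmetric sequence space is contained in some $\ell_q$ with $q<\infty$, and then $\sum_ix(i)^d$ is a continuous polynomial on it for $d\ge q$.

Let us also note that, for the space of Theorem~\ref{main}, the polynomial $(x,f)\mapsto f(x)$ on $X\times X^*$ is not weakly sequentially continuous. So the product of two polynomially reflexive spaces need not be polynomially reflexive.
\end{remark}

For bilinear forms, Proposition~\ref{multi} extends Pitt's theorem on operators between $\ell_p$ spaces. With oscillating growth functions, it can be applied in both directions.

\begin{corollary}\label{pitt}
If $E_1$ and $E_2$ are of classes $\lambda_1$ and $\lambda_2$, and $\liminf_N\lambda_1(N)/\lambda_2(N)=0$, then every operator from $E_1$ to $E_2$ is compact. In particular:

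$(i)$ For the space $X$ of Theorem~\ref{main} and $1<p<\infty$, all operators $X\to X^*$, $X^*\to X$, $X\to\ell_p$ and $\ell_p\to X$ are compact.

$(ii)$ There is a family of continuum many uniformly convex spaces with $1$-symmetric bases, one of which is $\ell_2$, such that every operator from one member into a different member is compact.
\end{corollary}
\begin{proof}
Let $T:E_1\to E_2$ be an operator. Since $\lambda_1(N)\lambda_2^*(N)/N=\lambda_1(N)/\lambda_2(N)$, the form $(x,f)\mapsto f(Tx)$ on $E_1\times E_2^*$ is weakly sequentially continuous. The unit ball of $E_2^*$ is weakly sequentially compact, so $T$ maps weakly null sequences to norm null ones. As $E_1$ is reflexive, $T$ is compact.

Statement $(i)$ now follows from \eqref{oscillation}. For $(ii)$, take continuum many infinite subsets $\Gamma$ of $\N$ with pairwise finite intersections, and consider $\ell_2$ together with the spaces $X_{1/4,1/4,\Gamma}$. If $\Gamma\ne\Gamma'$, then along $k\in\Gamma'\setminus\Gamma$ the growth functions associated with $\Gamma$, $\ell_2$ and $\Gamma'$ take at $N_k$ the values $N_k^{1/4+o(1)}$, $N_k^{1/2}$ and $N_k^{3/4+o(1)}$. Along $k\in\Gamma\setminus\Gamma'$ the order is reversed.
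\end{proof}

We finish with a consequence for holomorphic functions. For a complex Banach space $E$, let $H_b(E)$ be the algebra of entire functions that are bounded on bounded sets. Let $\mathrm{Exp}_0(E)$ be the algebra of entire functions of zero exponential type, with the norms $\sup_x|f(x)|e^{-\|x\|/n}$, $n\in\N$. Carando and Sevilla-Peris \cite[Example 2.8]{CS} showed that $\mathrm{Exp}_0(T^*)$ is reflexive. Their argument now applies to a space and to its dual at the same time.

\begin{corollary}
Let $X$ be the complex space of Theorem~\ref{main}, and let $E$ be either $X$ or $X^*$. Then $H_b(E)$ and $\mathrm{Exp}_0(E)$ are reflexive, and every continuous character of these algebras is the evaluation at a point of $E$.
\end{corollary}
\begin{proof}
The spaces $\mathcal P(^dE)$, with suitable equivalent norms, form an $\infty$-Schauder decomposition of both algebras; see \cite{GMR} for $H_b(E)$ and \cite[Proposition 2.3]{CS} for $\mathrm{Exp}_0(E)$. A Fr\'echet space with an $\infty$-Schauder decomposition into reflexive Banach spaces is reflexive \cite[Theorem 8]{GMR}.

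Since $E$ is reflexive, a continuous character agrees on $E^*$ with the evaluation at some point of $E$. The two then agree on the polynomials that depend on finitely many coordinates. These are dense in both algebras, by Lemma~\ref{criterion} and the decomposition above.
\end{proof}

\end{document}
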